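\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Bz{\mathbb Z}
\def\Ex{\mathbb E}
\def\Pr{\mathbb P}
\def\cS{\mathcal S}
\def\cQ{\mathcal Q}
\def\re{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mixing for the Delannoy adic]{Weak mixing and mixing for the Delannoy adic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Delannoy adic system is weakly mixing for each of its nonatomic ergodic measures, and mixing for all of them outside a set of parameters of Hausdorff dimension zero. If the edges are ordered arbitrarily, the only possible eigenvalues are $1$ and $-1$, and $-1$ can occur.
\end{abstract}

\maketitle

\section{Introduction}

The adic (Bratteli-Vershik) systems attached to classical arrays of integers are easy to describe, but their spectra depend on delicate arithmetic in the arrays. The best-known example is the Pascal adic, whose weak mixing was conjectured by Vershik. A proof is sketched in \cite{V1}, and the later survey \cite{V2} records that a complete one was still missing; see \cite{AP, MP, FPS, Kane} for related results. Petersen \cite{P} introduced the Delannoy adic, found its ergodic measures, and proved that it is totally ergodic for each of them. He left the question of weak mixing open, and we know of no later work on the eigenvalues of this system.

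We answer this question and go on to mixing. For every nonatomic ergodic measure and every ordering of the edges, no eigenvalues other than $\pm1$ are possible (Theorem \ref{thm:weak}). With the ordering of \cite{P} the system is therefore always weakly mixing, although another ordering does have the eigenvalue $-1$ (Remark \ref{rem:minus}). With the ordering of \cite{P} the system is even mixing, for all measures outside a set of parameters of Hausdorff dimension zero (Theorem \ref{thm:mix}). We do not decide mixing for the remaining parameters.

The main step is to show that a sparse set of frequencies carries almost none of the spectrum of a tall tower. Estimating twisted sums through repeated blocks, in combination with the Erd\H{o}s-Kahane argument \cite{E, Kah}, is an idea taken from the work of Bufetov and Solomyak on substitutions \cite{BS}. Here that argument reaches only the top layers of the diagram. Below them we use the arithmetic of a pair of recurrences satisfied by the Delannoy numbers.

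The {\em Delannoy graph} has vertex set $\Bz_+^2$ and edges from each $v$ to $v+e_1$, $v+e_2$, and $v+e_1+e_2$. For $v=(n,k)$ write $|v|=n+k$. The number of paths from the origin to $v$ is
\begin{equation}\label{eq:D}
D(n,k)=\sum_d 2^d\binom nd\binom kd ,
\end{equation}
and we put $D=0$ off the quadrant. In the quadrant $D$ is odd, and $D(\cdot,k)$ is a polynomial of degree $k$ with $D(0,k)=1$.

An {\em ordering} ranks the edges that enter each vertex. It is {\em periodic} if, off the axes, it is invariant under a subgroup of $\Bz^2$ of finite index. The {\em standard} ordering, used in \cite{P}, is vertical, diagonal, horizontal. Two paths to $v$ are compared at the last place where they differ. On the space $X$ of infinite paths from the origin, the adic transformation $T$ replaces an initial segment by the next one with the same endpoint. Thus the paths through $v$ form a Rokhlin tower $X_v$ of height $D(v)$.

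By \cite[Theorem 2.2]{P}, the nonatomic ergodic measures are the measures $\mu=\mu_\beta$, $0<\beta<1$, under which the steps are independent and are horizontal, vertical, or diagonal with probabilities
\[
\beta,\qquad \gamma=\frac{1-\beta}{1+\beta},\qquad \beta\gamma .
\]
Each level of $X_v$ has measure $w_v=\beta^n\gamma^k$. Since $\sum_{|v|=j}w_v\to0$, for every ordering $T$ is defined almost everywhere, invertible, and ergodic.

We will use the following estimates. Let $G(v)=\mu(X_v)=D(v)w_v$. Call $v$ {\em $B$-typical} if it is within $B\sqrt{|v|}$ of the ray spanned by the mean step $(1-\gamma,1-\beta)$. The local limit theorem \cite{Sp} and Hoeffding's inequality, summed over the number of steps, give
\begin{equation}\label{eq:G}
G(v)\le C|v|^{-1/2}\ \ (v\ne0),\qquad G(v)\ge c_B|v|^{-1/2}\ \ (v\text{ large and $B$-typical}).
\end{equation}
In a closed sector of the open quadrant, the ratios $D(v-e_i)/D(v)$ stay in a compact subset of $(0,1)$ for large $v$. If $v$ is at distance $\Delta$ from the ray, then
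\begin{equation}\label{eq:ratio}
\left(\frac{D(v-e_1)}{D(v)},\frac{D(v-e_2)}{D(v)}\right)=(\beta,\gamma)+O\left(\frac{\Delta}{|v|}+|v|^{-1/2}\right).
\end{equation}
Indeed, these ratios are the means of $1-d/n$ and $1-d/k$ for the weights in \eqref{eq:D}. The weights have Gaussian tails, on the scale $\sqrt{|v|}$, about the root $d\in(0,\min(n,k))$ of $2(n-d)(k-d)=d^2$.

Throughout, $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\Bz$. Constants $c,C>0$ may depend on $\beta$ and on the parameters $B,\epsilon,\epsilon_0,c_0$ below, but not on the vertex, frequency, or function under consideration.

\section{Twisted sums}

For functions on $\Bz^2$ let $xf(n,k)=f(n-1,k)$ and $yf(n,k)=f(n,k-1)$. Put
\[
L=1-x-y-xy,\qquad K=x+y .
\]
Then $LD=0$ away from the origin, and
\begin{equation}\label{eq:LK}
1+x^2=L+(1+x)K,\qquad 1+y^2=L+(1+y)K .
\end{equation}
A {\em box of radius $r$} is a ball for the maximum norm. An equation holds on a box if it holds wherever all the values that it involves lie in the box.

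\begin{lem}\label{lem:liou}
There is an integer $R_0\ge1$ such that, for every $m\geq 1$, if $Lf=0$ and $|f|\le1$ on the box of radius $mR_0$ about $v$, then $|K^mf(v)|\le2^{-m}$.
\end{lem}

\begin{proof}
By iteration it is enough to treat $m=1$. A limit of counterexamples would be a bounded solution on $\Bz^2$ with $Kf(0)\ne0$. Its Fourier transform is supported on the zeros of $1-x-y-xy$ on the torus, which are $(i,-i)$ and $(-i,i)$. Being bounded, $f$ is a combination of the two corresponding characters, and $K$ annihilates both.
\end{proof}

Let $g$ be a real {\em cylinder function}, that is, one depending on finitely many edges, with $|g|\le1$. For large $|v|$, its values on the levels of $X_v$ form a word $g_v$ of length $D(v)$. This word is the concatenation of the words of the three {\em children} $v-e_1$, $v-e_2$, $v-e_1-e_2$, in the order prescribed at $v$. Off the quadrant we use empty words, ordered arbitrarily. Put
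\[
P_v(\theta)=\sum_{0\le i<D(v)}g_v(i)e(i\theta),\qquad a_v(\theta)=P_v(\theta)/D(v).
\]

Let $R_1=4R_0+1$. A {\em long step} passes repeatedly to a child, with probabilities $\beta,\gamma,\beta\gamma$, until the displacement $s\in\Bz_+^2$ has $|s|\ge R_1$. It takes its values in a finite set $\Sigma$ whose differences generate $\Bz^2$. The probability of $s$ is $p_s=m_sw_s$, where $m_s$ is the number of copies of $g_{v-s}$ in the resulting decomposition of $g_v$. The mean $\bar s$ is parallel to the ray.

Fix $\epsilon\in(0,1)$ and a $B$-typical vertex $V$ with $N=|V|$ large. Let $v_j=V-s_1-\dots-s_j$, where the $s_j$ are independent long steps. Define the {\em depth} of $v$ by $e^{-t(v)}=w_{V-v}$, so that $t(0)$ is of order $N$, and put
\[
b_v(\theta)=\frac{P_v(\theta)}{D(V)e^{-t(v)}} .
\]
We use only vertices of depth at most $(1-\epsilon)t(0)+O(1)$. For these, \eqref{eq:G} gives
\begin{equation}\label{eq:height}
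D(v)=D(V)e^{-t(v)}G(v)/G(V)\le CD(V)e^{-t(v)} .
\end{equation}
Call $\Theta\subset\mathbb R/\Bz$ {\em $t$-separated} (for $V$) if its points are at least $e^t/D(V)$ apart. The large sieve \cite{MV} says that if the points of $\Theta$ are at least $\delta$ apart and $|c_i|\le1$, then $\sum_{\Theta}|\sum_{0\le i<M}c_ie(i\theta)|^2\le(M+1/\delta)M$. Hence
\begin{equation}\label{eq:sieve}
\sum_{\theta\in\Theta}|b_v(\theta)|^2\le C\qquad\text{if $\Theta$ is $(t(v)-O(1))$-separated.}
\end{equation}

Fix $0<\epsilon_0\le1/10$ and let $\widetilde D(v)=KD(v-(R_0,R_0))$. Call $v$ a {\em defect} of $\theta$ if $\|\theta\widetilde D(v)\|>\epsilon_0$. Let $Z_j(\theta)$ be the number of $i<j$ for which $v_i$ is a defect.

\begin{lem}\label{lem:contr}
There is $q\in(0,1)$ such that, for every ordering and every stopping time $\tau$ within the allowed depths,
\[
|a_V(\theta)|^{3/2}\le\Ex\left[q^{Z_\tau(\theta)}|b_{v_\tau}(\theta)|^{3/2}\right].
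\]
\end{lem}

\begin{proof}
Consider the successive decompositions of $g_v$ that make up one long step. A {\em lag} is the difference between the positions of two copies of the same word $g_u$. By continuing the decomposition inside both copies, we see that every lag is also a lag between two copies of some $g_{v-s}$, $s\in\Sigma$. We claim that $\widetilde D(v)$ is a sum of boundedly many lags.

For each $u$ in the box $v-[0,2R_0]^2$ choose a copy of $g_u$, occupying the interval $[l(u),r(u))$. If the children of $u$ lie in the box and are $u',u'',u'''$ in order, then the members of each of the pairs
\[
\{l(u),l(u')\},\quad\{r(u'),l(u'')\},\quad\{r(u''),l(u''')\},\quad\{r(u'''),r(u)\}
\]
differ by a sum of at most two lags. These pairs generate an equivalence relation on the {\em symbols} $l(u),r(u)$. For each class $E$, the function $f_E(u)=1_E(r(u))-1_E(l(u))$ satisfies $Lf_E=0$ and $|f_E|\le1$ on the box. Since it is integer-valued, Lemma \ref{lem:liou} gives $Kf_E=0$ at the center $u_0$. So the symbols $r(u_0-e_1),r(u_0-e_2)$ can be matched with equivalent symbols $l(u_0-e_1),l(u_0-e_2)$. As $D=r-l$, the claim follows.

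Grouping the copies of each $g_{v-s}$ gives $|b_v|\le\sum_sp_s\kappa_s|b_{v-s}|$, where $\kappa_s$ is the modulus of the average of the phases $e(\theta\cdot\text{position})$ of these copies. If $v$ is a defect, the claim shows that some $\kappa_s\le1-c$. By H\"older's inequality,
\[
|b_v|^{3/2}\le\Big(\sum_sp_s\kappa_s^3\Big)^{1/2}\sum_sp_s|b_{v-s}|^{3/2}.
\]
Thus $q^{Z_j}|b_{v_j}|^{3/2}$ is a submartingale for a suitable $q<1$, and it starts at $|a_V|^{3/2}$.
\end{proof}

Let $\tau(t)$ be the first $j$ with $t(v_j)\ge t$, and let $\phi_t(\theta)=\Ex\,q^{Z_{\tau(t)}(\theta)}$, which decreases with $t$. Another use of H\"older's inequality gives
\begin{equation}\label{eq:surv}
|a_V(\theta)|^2\le\phi_t(\theta)^{1/3}\,\Ex|b_{v_{\tau(t)}}(\theta)|^2 .
\end{equation}

\section{Integer solutions}

In this section we describe the regions where $\theta$ has no defects. Let
\[
Hf(n,k)=n(1-x)f(n,k)-k(1-y)f(n,k).
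\]
A direct computation shows that $Lf=0$ implies $LHf=0$. We have $HD=0$, since both terms equal $\sum_dd\,2^d\binom nd\binom kd$. A second solution of $Lf=Hf=0$ in the open quadrant is
\[
Q(n,k)=(-1)^{n+k}\int_0^1t^n\left(\frac{1-t}{1+t}\right)^k\frac{dt}{1+t}.
\]
Indeed, $L$ annihilates the signed integrand, and $H$ turns it into the derivative of a function that vanishes at $0$ and $1$. Integrals of this kind are familiar from rational approximation to $\log2$ \cite{AR}. Let $\cS$ be the real span of $D$ and $Q$.

We work in, or within $o(N)$ of, the square $\cQ=[c\epsilon N,N]^2$, where $c$ is small. The following facts are elementary.

(a) On the unit square with upper right corner $(n,k)$, the equations $Lf=Hf=0$ determine the values on any side from those on the opposite side. The only denominator is $k$ for horizontal sides and $n$ for vertical sides. So every common solution on a rectangle comes from $\cS$, and an element of $\cS$ that vanishes at two neighbors is zero. Eliminating one column gives
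\begin{equation}\label{eq:col}
(k+1)f(n,k+1)=(2n+1)f(n,k)+kf(n,k-1)\qquad(f\in\cS).
\end{equation}

(b) The coefficients of $L$ are $\pm1$. So a solution of $Lf=0$ that is integer-valued on a staircase joining opposite corners of a rectangle is integer-valued on the rectangle.

(c) For $f=f_+D+f_-Q$ put $|f|_v=|f_+|D(v)+|f_-Q(v)|$. The ratios $|Q(v+e_i)/Q(v)|$ are the means of $t$ and $(1-t)/(1+t)$ for a measure that concentrates on a compact subinterval of $(0,1)$. Hence each step up or to the right multiplies $D$, and divides $|Q|$, by a factor in $[1+c,C]$. Since $Q$ alternates in sign, $|f|_v$ is comparable to the larger of the values of $|f|$ at $v$ and at any one neighbor. Moreover, for $v'\le v\le v''$ coordinatewise,
\begin{equation}\label{eq:convex}
|f|_v\le\left(e^{-c|v-v'|}+e^{-c|v''-v|}\right)\max(|f|_{v'},|f|_{v''}).
\end{equation}

Call $z\in\cQ$ {\em calm} for $\theta$ if there is $A\in\cS$ which, on the box of radius $R_1+3$ about $z$, is integer-valued and within $1/4$ of $2\theta D$. Then $A$ is unique and $|2\theta D-A|_z\le C_2$, for a constant $C_2$ that we now fix. Put $\rho=\lceil\log N\rceil^4$.

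\begin{lem}\label{lem:box}
For large $N$, if the box of radius $\rho$ about $z\in\cQ$ contains no defect of $\theta$, then $z$ is calm.
\end{lem}

\begin{proof}
All boxes are centered at $z$. On the box of radius $\rho/2$ let $\tilde u$ be $\theta KD$ minus the nearest integer. Then $|\tilde u|\le\epsilon_0$, so the integer $L\tilde u$ is zero. By \eqref{eq:LK} we can choose a real $u\equiv\theta D\pmod1$ on the row of $z$ with $(1+x^2)u=(1+x)\tilde u$, starting from two values in $[0,1)$. Extend it along antidiagonals by $Ku=\tilde u$. On the box of radius $\rho/5$ we then have $u\equiv\theta D\pmod 1$ and $|u|\le C\rho$. Also $Lu=0$, because $Lu$ vanishes on that row and $KLu=L\tilde u=0$.

The function $h=Hu=H(u-\theta D)$ is integer-valued, and $\gcd(n,k)$ divides $h(n,k)$. It satisfies $Lh=0$ and $|h|\le CN\rho$. With $m=\lceil3\log N\rceil$, Lemma \ref{lem:liou} gives $K^mh=0$, and so $(1+x^2)^mh=(1+y^2)^mh=0$, on the box of radius $\rho/6$. There $h$ is a sum of the characters $(\pm i)^n(\pm i)^k$ times polynomials. Since $Lh=0$, only $\chi=i^{k-n}$ and its conjugate occur:
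\[
h=\re(\chi P),\qquad L(\chi P)=0,
\]
where $P$ has degree less than $m$ in each variable.

We show that $P(0,0)=0$. Let $\Delta=(4^mm!)^2$. Interpolation on cosets of $4\Bz^2$ shows that the coefficients of $\Delta P$ are Gaussian integers of size $\exp O(\log^2N)$. For each odd prime $p\le\rho/100$, the box contains points of $p\Bz^2$ where $\chi=1$ and where $\chi=i$, and $p$ divides $h$ at these points. So $p$ divides $\Delta P(0,0)$. The product of these primes exceeds $e^{c\rho}$, which forces $P(0,0)=0$.

Let $\mathcal P_d$ be the space of polynomials $F$ of total degree at most $d$ with $L(\chi F)=0$. The operator $\chi^{-1}L\chi$ equals $(1+i)\partial_n+(1-i)\partial_k$ plus higher derivatives. So $\dim\mathcal P_d=d+1$, and the leading form of any element is a multiple of a power of $n-ik$. The operator $\chi^{-1}H\chi$ maps $\mathcal P_{d-1}$ into $\mathcal P_d$, multiplies leading forms by $(1-i)(n-ik)$, and produces polynomials that vanish at the origin. By dimension, it is a bijection onto the elements of $\mathcal P_d$ vanishing there. Hence $\chi P=H(\chi F)$ for some $F$ with $L(\chi F)=0$.

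The coefficients of $F$ solve a linear system with $O(m^2)$ unknowns, whose matrix has Gaussian integer entries of size $e^{O(m)}$. By Cramer's rule, $|F|\le\exp O(\log^3N)$ on the box. The function $f=u-\re(\chi F)$ lies in $\cS$ by (a), so \eqref{eq:convex} gives $|f|\le e^{-c\rho}$ on the box of radius $\rho/8$.

Suppose that $P\ne0$ has degree $d$, where necessarily $1\le d<2m$. On leading forms, $\chi^{-1}K\chi$ sends $(n-ik)^d$ to $(1-i)d(n-ik)^{d-1}$. Therefore
\[
K^dh=\re(\chi\zeta),\qquad K^{d-1}\re(\chi F)=\re\left(\chi\frac{i\zeta}{2d}\right)
\]
for some $\zeta\neq0$, which is a Gaussian integer because $h$ is integer-valued. Now $|K\re(\chi F)|=|\tilde u-Kf|\le2\epsilon_0$. If $d\ge2$, Lemma \ref{lem:liou} gives $1/(2d)\le2^{3-d}\epsilon_0$, which is false. So either $P=0$ or $d=1$, and in both cases $2\re(\chi F)$ is integer-valued. Take $A=2\theta D-2f$.
\end{proof}

\begin{lem}\label{lem:large}
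For each $C_1$ there is $\kappa>0$ with the following property. If $1/\kappa\le R\le\kappa N$ and $0\ne f\in\cS$ is integer-valued on a square of side $R$ in $\cQ$, then $\max|f|>e^{C_1R}$ on that square.
\end{lem}

\begin{proof}
Let $k_2$ be the top row and $j=\lfloor R/4\rfloor$. We have $(1-x)^jD>0$ by \eqref{eq:D}, while $(1-x)^jQ$ alternates in sign. So $(1-x)^jf(\cdot,k_2)$ does not vanish at two consecutive points. Choose nonzero values $Y_1,Y_2$ of it, each taken at one of the two rightmost columns of the left, respectively right, half of the square.

Let $p>R$ be prime, and suppose that $p^a$ divides some $k\in(k_2-j,k_2]$. From $Hf=0$ we get $p^a\mid n(1-x)f(n,k)$. At most one column index is divisible by $p$, so $p^a$ divides $(1-x)f(\cdot,k)$ throughout one of the halves. The equation $Lf=0$ gives
\begin{equation}\label{eq:rows}
(1-x)^if(\cdot,k+i)=(1+x)^if(\cdot,k),
\end{equation}
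and hence $p^a$ divides $Y_1$ or $Y_2$.

It follows that $Y_1Y_2$ is divisible by the part of $\binom{k_2}j$ composed of primes greater than $R$. Every prime power dividing this binomial coefficient is at most $k_2$. So, with $\pi$ the prime counting function,
\[
2\log(2^j\max|f|)\ge j\log(k_2/j)-\pi(R)\log k_2 .
\]
If $R\ge\sqrt N$, the last term is $O(R)$. If $R\le\sqrt N$, it is $O(R\log N/\log R)$, while the first term is at least $cR\log N$. In both cases the right side exceeds any prescribed multiple of $R$ once $\kappa$ is small.
\end{proof}

The next lemma says that two large calm regions cannot be separated by a narrow gap, except near three special points.

\begin{lem}\label{lem:merge}
Let $z''\le z'\le z\le z^0$ be points of $\cQ$. Suppose that $A\in\cS$ is integer-valued on the rectangle $[z,z^0]$ and $A'\in\cS$ on $[z'',z']$. Put $u=2\theta D-A$ and $u'=2\theta D-A'$, and suppose that $|u|_z$, $|u|_{z^0}$, $|u'|_{z''}$, $|u'|_{z'}$ are at most $C_2$. Let $d\ge\max(1,|z-z'|)$ be an integer, and suppose that $R=d\lceil\log N\rceil^2\le\sqrt N$ and that all sides of both rectangles are at least $10R$.

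There are at most three {\em corners}, depending only on $\theta$, $A$, and $z^0$, such that for large $N$ the following holds. If $z$ is at distance at least $C_3R$ from all the corners, then every point of $\cQ$ within $R_1+1$ of $z$ is calm. Here $C_3$ is a constant.
\end{lem}

\begin{proof}
From $z^0$ move left, within the open quadrant, as long as $A$ remains an integer, reaching column $n_0$. Move down from $z^0$ in the same way to row $k_0$. By (b), $A$ is integer-valued on $[(n_0,k_0),z^0]$, and this rectangle contains $z$. The corners are $(n_0,k_0)$, the rightmost point of row $k_0$ where $|u_-Q|>C_2$, and the highest such point of column $n_0$, when these exist. Write $z=(n,k)$ and $z'=(n',k')$.

Suppose first that $n_0\le n-2R$ and $k_0\le k-2R$. Then $A-A'=u'-u$ is integer-valued, and at most $e^{CR}$, on the square of side $R$ with upper right corner $z'$. Lemma \ref{lem:large} gives $A=A'$. By \eqref{eq:convex}, applied between $z''$ and $z^0$, we have $|u|\le Ce^{-cR}$ near $z$. Since $A$ is integer-valued near $z$, the conclusion follows.

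It remains to rule out $k_0>k-2R$; the case $n_0>n-2R$ is symmetric. As $z$ is far from $(n_0,k_0)$, we have $n_0\le n-5R$. Also $|u_-Q(n-3R,k)|\le C_2$. Otherwise (c) and $|u_-Q(z)|\le C_2$ would put the corner on row $k_0$ within $O(R)$ of $z$.

Let $n^*=n-2R$. By \eqref{eq:convex},
\[
|u|_{(n^*,k)}\le Ce^{-cR},\qquad|u'|_{(n^*,k')}\le Ce^{-cR},
\]
so $|A-A'|_{(n^*,k')}\le Ce^{Cd-cR}$. By (a), the values of $A-A'$ at $(n^*,k')$ and $(n^*-1,k')$ are rational with denominators at most $N^d$. They must vanish, and so again $A=A'$.

Thus $A$ is integer-valued on rows $k'$ and $k$ within distance $R$ of column $n^*$. For $k'\le j\le k$, \eqref{eq:rows} shows that $(1-x)^{j-k'}A$ and $(1+x)^{k-j}A$ are integer-valued on row $j$ near $n^*$. Expanding $((1-x)+(1+x))^{k-k'}$, we see that the denominator of $A(n^*,j)$ is a power of $2$. On the other hand, \eqref{eq:col} gives a rational $W$, independent of $j$, such that
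\[
\frac{A(n^*,j)}{D(n^*,j)}-\frac{A(n^*,j-1)}{D(n^*,j-1)}=\frac{(-1)^jW}{jD(n^*,j)D(n^*,j-1)} .
\]
The $D$'s are odd, so the sum of these terms over $k'<j\le k$ is a $2$-adic integer. An interval of integers has a unique member of greatest $2$-adic valuation, so each term is a $2$-adic integer.

Hence $A$ is integer-valued on column $n^*$ from row $k'-10R$ up to the row of $z^0$. By (b), $k_0\le k'-10R$, a contradiction.
\end{proof}

\section{Weak mixing}

Here $\beta$ and the ordering are arbitrary. Fix $0<c_0<1/2$. Let $V_t$ be a lattice point nearest to the point of depth $t$ on the line through $V$ parallel to the ray.

\begin{lem}\label{lem:struct}
There is $c_3>0$ such that the following holds for large $N$. If $N^{c_0}\le t\le(1-\epsilon)t(0)$ and $\phi_t(\theta)\ge N^{-c_3}$, then some $A\in\cS$ is integer-valued on a rectangle $[z^-,z^+]$ with
\[
z^+=V+o(t),\qquad z^-=V_t+o(t),
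\]
and $|2\theta D-A|_v\le2C_2$ throughout this rectangle. The error terms are uniform.
\end{lem}

\begin{proof}
Let $\tau=\tau(t)$. Put $z_j=v_j-\sigma$, where $\sigma$ is a lattice vector nearest to $\rho^2\bar s$. A {\em run} is a maximal interval of times $j\le\tau$ at which $z_j$ is calm. The solution $A$ is constant along a run, and by (b) it is integer-valued on the rectangle spanned by the run. We discard three classes of walks.

(1) Discard the walk unless $|v_i-v_j-(j-i)\bar s|\le(j-i)^{2/3}$ whenever $i+\rho\le j\le\tau$. By Hoeffding's inequality this removes probability at most $CN^2\exp(-c\rho^{1/3})$. For the remaining walks all the $z_j$ lie in $\cQ$, and any $l\ge\rho$ consecutive steps move each coordinate by at least $cl$.

(2) Let $j_1<j_2<\dots$ be the successive times at which the box of radius $\rho$ about $z_j$ contains a defect, each chosen to be more than $\rho^2$ later than the previous one. Given the walk up to time $j_i$, the vertex $v_{j_i+\rho^2}$ is a defect with probability at least $c\rho^{-2}$, by the local limit theorem. Put $M=\rho^2\lceil\log N\rceil^2$. The walks with $j_M+\rho^2<\tau$ therefore contribute at most $(1-c\rho^{-2})^M\le1/N$ to $\phi_t(\theta)$. Discard them. By Lemma \ref{lem:box}, each remaining walk has at most $\Lambda=\rho^5$ times that are not calm, and so at most $\Lambda+1$ runs.

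(3) Put $Y_0=N^{c_0/2}$ and $Y_{i+1}=Y_i^{1/6}$. The start of a run is a stopping time, and it determines the corners of Lemma \ref{lem:merge}, with $z^0$ the first point of the run. Discard the walk if, for one of the first $\Lambda+1$ runs and some $i\le20$, a point $z_j$ at least $Y_i-1$ steps after the start of the run is within $Y_i^{1/3}$ of one of its corners.

To come so close to a given point, the walk must visit one of $O(Y_i^{1/3})$ vertices on $R_1+1$ consecutive antidiagonals just before that point. These vertices are at distance at least $cY_i$ from the start, so by \eqref{eq:G} each is visited with probability $O(Y_i^{-1/2})$. We thus remove probability at most $C\Lambda Y_{20}^{-1/6}$.

If $c_3$ is small enough, some walk has not been discarded. Fix one. Suppose that a run of length at least $Y_i$, with $i\le20$, ends at a time $j\le\tau-2Y_i^{1/3}$. Let $h$ be an integer with $Y_i^{1/5}\le h\le Y_i^{1/4}$. No run of length at least $h\log^3N$ can start in $(j,j+h]$, for then Lemma \ref{lem:merge}, with $d$ of order $h$, would make $z_{j+1}$ calm. On the other hand, some run that meets $(j,j+h]$ has length at least $h/(3\Lambda)$.

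Let $h$ range over a geometric progression with ratio about $4\Lambda\log^3N$. We obtain $M'\ge c\log N/\log\log N$ distinct runs in $(j,j+Y_i^{1/3}]$, each of length at least $Y_{i+1}$. Their endpoints are at least $Y_{i+1}$ apart, so the intervals of length $2Y_{i+1}^{1/3}$ that follow them are disjoint. By downward induction on $i$, the interval $(j,j+2Y_i^{1/3}]$ contains at least $(M')^{21-i}$ runs.

For $i=0$ this number exceeds $\Lambda+1$. So no run of length at least $Y_0$ ends before time $\tau-Y_0$. But such a run does start before time $2(\Lambda+1)Y_0=o(t)$. Its solution $A$ has the required properties, by (1) and \eqref{eq:convex}.
\end{proof}

\begin{lem}\label{lem:deep}
Let $\Theta$ be $N^{c_0}$-separated. After the removal of at most two points, each satisfying $\|2\theta\|\le1/N$, we have
\[
\sum_{\theta\in\Theta}|a_V(\theta)|^2=o(1)
\]
as $N\to\infty$, uniformly in $\Theta$ and in the $B$-typical vertex $V$.
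\end{lem}

\begin{proof}
We choose $\epsilon$ small in terms of $\beta$, and then $\kappa$ small in terms of $\beta$ and $\epsilon$, as required below. Take depths
\[
N^{c_0}=t_0<\dots<t_J=(1-\epsilon)t(0),\qquad t_{i+1}\le(1+\kappa)t_i,\quad J=O(\log N).
\]
The sets $\Theta_i=\{\theta\in\Theta:\phi_{t_i}(\theta)\ge N^{-c_3}\}$ decrease with $i$.

We claim that $\Theta_i$ is $(1+\kappa)t_i$-separated. If not, it has two points with real representatives satisfying $\theta-\theta'=e^s/D(V)$, where $t\le s<(1+\kappa)t$ for some $t=t_j$, $j\le i$. Let $A,A'$ be given by Lemma \ref{lem:struct} at depth $t$. Put $R=\lfloor\kappa t\rfloor$ and consider the square of side $R$ with lower left corner $V_t+(R,R)$. On it $A-A'$ is integer-valued and equals $2(\theta-\theta')D+O(1)$. By \eqref{eq:G}, \eqref{eq:height}, and (c),
\[
ce^{cR}\le2(\theta-\theta')D\le e^{CR}
\]
there, with $C$ independent of $\kappa$. For small $\kappa$ this contradicts Lemma \ref{lem:large}.

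Now apply \eqref{eq:surv} and \eqref{eq:sieve} to $\Theta\setminus\Theta_0$ at depth $t_0$, and to $\Theta_i\setminus\Theta_{i+1}$ at depth $t_{i+1}$. This gives
\[
\sum_{\theta\in\Theta\setminus\Theta_J}|a_V(\theta)|^2\le C(J+1)N^{-c_3/3}=o(1).
\]

Finally, let $\theta\in\Theta_J$. Take $A$ and $u=2\theta D-A$ from Lemma \ref{lem:struct} at depth $t_J$, so that $z^-=\epsilon V+o(N)$ and $z^+=V+o(N)$. Let $k$ be the row of $z^-$ and $n$ the column of $z^+$. Restricting the integral for $Q$ to $[1/3,1/2]$ shows that $|Q(v)|\ge3^{-|v|-2}$, and so $|u_-|\le C3^{2\epsilon N}$. The operator $(1-x)^{k+1}$ annihilates $D(\cdot,k)$. Hence the integer $(1-x)^{k+1}A(n,k)$ has absolute value
\[
|u_-|\int_0^1t^{n-k-1}(1-t)^k\,dt\le C3^{2\epsilon N}(k/n)^k .
\]
Both $k/N$ and $k/n$ are comparable to $\epsilon$, with constants depending only on $\beta$. So for small $\epsilon$ this quantity is less than $1$, and $u_-=0$.

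Then $A(\cdot,k)=(2\theta-u_+)D(\cdot,k)$ is a polynomial of degree at most $k$ with integer values at $k+1$ consecutive integers. Its value $2\theta-u_+$ at $0$ is therefore an integer, and
\[
\|2\theta\|\le|u_+|\le2C_2/D(z^+)=e^{o(N)}/D(V).
\]
Since $\Theta_J$ is $t_J$-separated, it has at most two points, one near $0$ and one near $1/2$.
\end{proof}

\begin{thm}\label{thm:weak}
For every ordering of the Delannoy graph and every $\beta\in(0,1)$, the system $(X,T,\mu_\beta)$ has no eigenvalues other than $1$ and possibly $-1$. With the standard ordering it is weakly mixing for every $\beta\in(0,1)$.
\end{thm}

\begin{proof}
Suppose that $F\circ T=e(\theta)F$, with $|F|=1$ and $2\theta\notin\Bz$. Let $g$ be a cylinder function. For $\omega\in X$ let $V(\omega)$ be the last vertex of $\omega$ with $|V(\omega)|\le j$. The set where $V(\omega)=V$ is a tower of height $D(V)$, obtained from $X_V$ by restricting the next edge. Summing over these towers gives
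\[
\left|\int gF\,d\mu\right|\le\int|a_{V(\omega)}(\theta)|\,d\mu(\omega).
\]
By Kolmogorov's inequality, $V(\omega)$ is $B$-typical outside a set of measure $O(B^{-2})$. Apply Lemma \ref{lem:deep} with $\Theta=\{\theta\}$, and let $j\to\infty$ and then $B\to\infty$. We find that $F$ is orthogonal to every cylinder function, which is absurd.

For the standard ordering, no root of unity other than $1$ is an eigenvalue \cite[Theorem 3.5]{P}. This excludes $-1$.
\end{proof}

\begin{rem}\label{rem:minus}
The eigenvalue $-1$ does occur for a periodic ordering, for every $\beta$. Color $(n,k)$ by $\iota=0$ if $k-n\equiv0,1\pmod4$, and by $\iota=1$ otherwise. Exactly one child of each vertex off the axes has the opposite color. Put that child in the middle of the order. Let $i_v(\omega)$ be the number of the level of $X_v$ that contains $\omega$. Since all heights are odd, $(-1)^{i_v(\omega)+\iota(v)}$ is constant along $\omega$ once $\omega$ has left the axes. Its eventual value $F(\omega)$ satisfies $F\circ T=-F$.
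\end{rem}

\section{Mixing}

To prove mixing we need a version of Lemma \ref{lem:deep} in which the separation is large but independent of $N$. This requires a condition on $\beta$.

Let $w_{\min}=\min_{s\in\Sigma}w_s$. Call a word $s_1\dots s_d\in\Sigma^d$ {\em $(\delta,\epsilon_1)$-regular} if, for every $y\in[1,2/w_{\min}]$, at least $\delta d$ of the numbers
\[
y_i=\frac y{w_{s_1}\cdots w_{s_i}},\qquad1\le i\le d,
\]
satisfy $\|y_i\|>\epsilon_1$. Call $\beta$ {\em Diophantine} if $\log\beta/\log\gamma$ is irrational and there are $\delta,\epsilon_1,c>0$ such that, for all large $d$, a word of $d$ independent long steps fails to be regular with probability at most $e^{-cd}$.

\begin{lem}\label{lem:EK}
The set of $\beta\in(0,1)$ that are not Diophantine has Hausdorff dimension zero.
\end{lem}

\begin{proof}
The ratio of logarithms is rational for only countably many $\beta$. It is enough to work in a compact interval $I$ that avoids the finitely many critical points of the functions $\beta\mapsto w_s$. On $I$ each $1/w_s$ is bi-Lipschitz and at least some $\lambda>1$.

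Fix a word, put $y_0=y$, and let $n_i$ be an integer nearest to $y_i$. Suppose that $(\beta,y)$ and $(\beta',y')$ give the same $n_{i-1}$ and $n_i$, with all four rounding errors at most $\eta$. Comparing the quotients $y_i/y_{i-1}$ gives $|\beta-\beta'|\le C\eta/y_i$, and therefore $|y_{i+1}-y'_{i+1}|\le C\eta$. Thus $n_{i-1}$ and $n_i$ leave boundedly many choices for $n_{i+1}$. For small $\epsilon_1$ they leave only one if the errors at $i-1,i,i+1$ are all at most $\epsilon_1$.

Summing over the possible positions of fewer than $\delta d$ larger errors, we find that the pairs $(\beta,y)$ which witness irregularity produce at most $Ce^{\nu d}$ sequences $(n_i)$. Here $\nu=\nu(\delta)>0$ tends to $0$ with $\delta$. Each sequence confines $\beta$ to an interval of length $C\lambda^{-d}$.

Divide $I$ into cells of length about $\lambda^{-d}$. Each word is irregular somewhere in at most $Ce^{\nu d}$ cells. Words with the same letter counts have the same probability, so
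\[
\sum_{\text{words}}\ \max_{\beta\in I}\Pr_\beta(\text{word})\le(d+1)^{|\Sigma|}.
\]
Hence at most $C(d+1)^{|\Sigma|}e^{2\nu d}$ cells contain a $\beta$ for which irregularity has probability greater than $e^{-\nu d}$. The set of $\beta$ for which this happens for infinitely many $d$ has dimension at most $2\nu/\log\lambda$. Let $\delta\to0$.
\end{proof}

From now on $\beta$ is Diophantine and $\epsilon_0=\min(1/10,\epsilon_1/3)$. Let $\eta(g)\le1$ be the $L^2$ norm of the projection of $g$ on the span of the eigenfunctions.

\begin{lem}\label{lem:ends}
If $V\to\infty$ through $B$-typical vertices and $\|2\theta\|\to0$, then $\limsup|a_V(\theta)|\le C\eta(g)$.
\end{lem}

\begin{proof}
We may assume that $\theta\to\theta_*\in\{0,1/2\}$. Fix a large $j$ and decompose $g_V$ into words $g_v$ with $|v|\in\{j-1,j\}$. There are at most $D(V-v)$ copies of $g_v$, and $D(V-v)\le Cw_vD(V)$ by \eqref{eq:G}. So the upper limit is at most $C\sum_vG(v)|a_v(\theta_*)|$.

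The towers $X_v$ with $|v|=j$ are disjoint. Averaging along them shows that, for every $M$,
\[
\sum_{|v|=j}G(v)|a_v(\theta_*)|\le\Big\|\frac1M\sum_{i<M}e(i\theta_*)\,g\circ T^i\Big\|_1+2M\sum_{|v|=j}w_v ,
\]
and similarly for $j-1$. Let $j\to\infty$, then let $M\to\infty$ and use the Mean Ergodic Theorem.
\end{proof}

\begin{lem}\label{lem:shallow}
For every large $\ell$, as $V\to\infty$ through $B$-typical vertices,
\[
\limsup\ \sup_{\Theta}\sum_{\theta\in\Theta}|a_V(\theta)|^2\le Ce^{-c\ell}+Ce^\ell\eta(g),
\]
where the supremum is over the $\ell$-separated sets $\Theta$.
\end{lem}

\begin{proof}
Let $d_j=\min(j,\lfloor c_1\log N\rfloor)$ and $j_*=\lceil N^{c_0}\rceil$. Here $c_1$ is small, and $c_0$ will be small in terms of $c_1$. Choose $j_0=\lfloor c\ell\rfloor$ so that $e^\ell\widetilde D(v_{j_0})\ge D(V)$ for every walk. Say that the walk is regular at time $j$ if the word $s_js_{j-1}\dots s_{j-d_j+1}$ is regular. For $\theta\in\Theta$ let $\tau(\theta)$ be the first $j\in[j_0,j_*)$ at which the walk is irregular or $Z_j(\theta)\ge\delta d_j/2$. If there is no such $j$, put $\tau(\theta)=j_*$.

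We claim that, for every walk and $j_0\le j\le j_*$, the points $\theta$ with $\tau(\theta)\ge j$ are at least $1/\widetilde D(v_j)$ apart. Suppose that two of them, $\theta$ and $\theta'$, are at a smaller distance $\xi$. Let $i$ be the last index for which $y=\xi\widetilde D(v_i)\ge1$. Then $j_0\le i<j$ and $y\le2/w_{\min}$. By \eqref{eq:ratio}, for $1\le l\le d_i$,
\[
\xi\widetilde D(v_{i-l})=\frac y{w_{s_i}\cdots w_{s_{i-l+1}}}+O\left(d_ie^{Cd_i}N^{-1/2}\right),
\]
and the error tends to $0$ if $c_1$ is small. The walk is regular at time $i$, so at least $\delta d_i$ of these numbers are farther than $2\epsilon_0$ from $\Bz$. Each gives a defect of $\theta$ or of $\theta'$. Hence $Z_i(\theta)+Z_i(\theta')\ge\delta d_i$, although neither point stopped at time $i$. This proves the claim.

For $j\le j_*$ the quantity $\widetilde D(v_j)$ is comparable to $D(V)e^{-t(v_j)}$, so \eqref{eq:sieve} applies to the sets in the claim. Lemma \ref{lem:contr} and H\"older's inequality give
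\[
|a_V(\theta)|^2\le2\,\Ex\left[1_{\{\tau<j_*\}}q^{Z_\tau}|b_{v_\tau}|^2\right]+2\,\Pr(\tau=j_*)^{1/3}\,\Ex\left[1_{\{\tau=j_*\}}|b_{v_\tau}|^2\right].
\]
The first terms, summed over $\theta$, total at most
\[
C\sum_{j_0\le j<j_*}\left(q^{\delta d_j/2}+e^{-cd_j}\right)\le Ce^{-c\ell}+o(1),
\]
provided that $c_0$ is small. Let $\Theta'=\{\theta\in\Theta:\Pr(\tau(\theta)=j_*)\ge e^{-\ell}\}$. The second terms, summed over $\Theta\setminus\Theta'$, total at most $Ce^{-\ell/3}$.

By the claim, for each walk an arc of length $\exp(N^{c_0/2})/D(V)$ contains at most one $\theta$ with $\tau(\theta)=j_*$. So such an arc contains at most $e^\ell$ points of $\Theta'$. Thus $\Theta'$ is a union of $Ce^\ell$ sets that are $N^{c_0/2}$-separated. Apply Lemmas \ref{lem:deep} and \ref{lem:ends} to each of them.
\end{proof}

Near its top, the decomposition of $g_V$ is close to a multiscale substitution of an interval, in the sense of \cite{SS}. Let $[0,1)$ be a tile of type $0$. Cut a tile of type $a\in\Bz_+^2$, which has length $w_a$, into tiles of types $a+e_1$, $a+e_2$, $a+e_1+e_2$, in the order prescribed at $V-a$. Given $r$, perform long steps on each tile until its length is at most $h=e^{-r}$. The final tiles have lengths in $[ch,h]$ and belong to $O(r)$ types.

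Let $M(s)$ be the number of quadruples of left endpoints $x_1,\dots,x_4$ of final tiles such that $x_1,x_3$ have the same type, $x_2,x_4$ have the same type, and
\begin{equation}\label{eq:quad}
|x_1+s-x_2|\le3h,\qquad|x_1-x_2-x_3+x_4|\le3he^{-\ell}.
\end{equation}

\begin{lem}\label{lem:pairs}
There is $\delta_1>0$ such that, for large $r$ and $\ell=\delta_1r$,
\[
\int M(s)\,ds\le Cr^2h^{-2}e^{-\ell}.
\]
\end{lem}

\begin{proof}
Let $F_a(\xi)=\sum e(\xi x)$, summed over the left endpoints of the final tiles of type $a$. These points are $ch$ apart. So $|F_a|\le C/h$, and a Fej\'er majorant gives $\int_{|\xi|\le Y}|F_a|^2\le CY/h$ for $Y\ge1/h$.

Let $1/h\le|\xi|\le e^\ell/h$. The tile lengths satisfy the same recurrence as the heights $D$. Hence the proof of Lemma \ref{lem:contr} applies to them, and it gives
\[
|w_aF_a(\xi)|^{3/2}\le\Ex\,q^Z .
\]
Here $Z$ counts the $j<\tau(r)$ with $\|c'\xi e^{-t(v_j)}\|>\epsilon_0$, and $c'=(\beta+\gamma)(\beta\gamma)^{R_0}$. Let $i$ be the last time at which $c'|\xi|e^{-t(v_i)}\ge1$. Then $cr\le i\le\tau(r)+C\ell$. If the word $s_i\dots s_1$ is regular, then $Z\ge\delta i-C\ell$. It fails to be regular with probability at most $\sum_{d\ge cr}e^{-cd}$. So for small $\delta_1$ we have $|F_a(\xi)|\le Ce^{-\ell}/h$ in this range.

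Combining the ranges $|\xi|\le1/h$ and $|\xi|\ge1/h$, we get
\[
\int_{|\xi|\le e^\ell/h}|F_a|^2|F_{a'}|^2\,d\xi\le Ch^{-4}.
\]
By another Fej\'er majorant, at most $Che^{-\ell}h^{-4}$ quadruples of given types satisfy the second inequality in \eqref{eq:quad}. Each contributes $6h$ to $\int M$, and there are $O(r^2)$ pairs of types.
\end{proof}

\begin{thm}\label{thm:mix}
If the ordering is periodic and $\beta$ is Diophantine, then $\langle g\circ T^m,g\rangle\to0$ as $m\to\infty$, for every $g\in L^2(\mu_\beta)$ orthogonal to the eigenfunctions. In particular, with the standard ordering the Delannoy adic system is mixing for all $\beta\in(0,1)$ outside a set of Hausdorff dimension zero.
\end{thm}

\begin{proof}
First let $g$ be a cylinder function as before. Fix large $B,U,r$ and put $\ell=\delta_1r$. Let $V=V(\omega)$ be the last vertex of $\omega$ with $D(V)\le Um$. As in the proof of Theorem \ref{thm:weak}, $X$ splits into towers according to the value of $V$. For large $m$, outside a set of measure $O(B^{-2})$, the vertex $V$ is $B$-typical and $D(V)\ge cUm$. Therefore
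\begin{equation}\label{eq:corr}
|\langle g\circ T^m,g\rangle|\le C_0\left(\frac1{B^2}+\frac1U\right)+\int_{\{V\text{ typical}\}}\frac{|\Gamma_V|}{D(V)}\,d\mu ,
\end{equation}
where $\Gamma_V=\sum_ig_V(i)g_V(i+m)$ and $C_0$ depends only on $\beta$.

We first estimate $\Gamma_V$. Decompose $g_V$ into the words $g_{V-a}$ that correspond to the final tiles. By \eqref{eq:ratio}, their positions and lengths, divided by $D(V)$, differ from those of the tiles by $o(1)$ as $m\to\infty$. Put $\mathsf h=hD(V)$. For types $a,a'$, list with multiplicity the offsets $s=p+m-p'$ with $|s|\le2\mathsf h$, where $p$ is a position of $g_{V-a}$ and $p'$ is a position of $g_{V-a'}$. Let $\Phi_{a,a'}(\theta)=\sum_se(s\theta)$. Then
\[
\Gamma_V=\sum_{a,a'}\int_0^1P_{V-a}\,\overline{P_{V-a'}}\,\Phi_{a,a'}\,d\theta .
\]

Divide the circle into an even number of equal arcs $J$, of length comparable to $e^\ell/\mathsf h$ and at least $\max(e^\ell/\mathsf h,\max_ae^\ell/D(V-a))$. Let $M_{a,a'}$ be the number of pairs of offsets with $|s-s'|\le\mathsf he^{-\ell}$. As in Gallagher's lemma \cite{Ga}, a Fej\'er majorant gives
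\[
\int_J|\Phi_{a,a'}|^2\le Ce^\ell M_{a,a'}/\mathsf h .
\]
Points chosen from alternate arcs are $\ell$-separated for $V-a$. So for large $m$, Lemma \ref{lem:shallow} gives
\[
\sum_J\sup_J|P_{V-a}|^2\le C\mathsf h^2\Delta,\qquad\Delta=e^{-c\ell}+e^\ell\eta(g).
\]
Also $\int_0^1|P_{V-a'}|^2\le2\mathsf h$. Apply the Cauchy-Schwarz inequality on each arc, then over the arcs, and then over the pairs of types. Since $\sum M_{a,a'}\le M(m/D(V))$ for large $m$, we obtain
\begin{equation}\label{eq:Gamma}
\frac{|\Gamma_V|}{D(V)}\le Crh\left(e^\ell\Delta\,M\big(m/D(V)\big)\right)^{1/2}.
\end{equation}
The function $M$ depends on $V$ only through the ordering near $V$. By periodicity there are boundedly many possibilities, independently of $r$. We replace $M$ by their sum, which still satisfies Lemma \ref{lem:pairs}.

Next we show that, for every bounded interval $I$ of positive length,
\begin{equation}\label{eq:renew}
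\limsup_{m\to\infty}\ \mu\{\log(Um/D(V))\in I\}\le C|I| .
\end{equation}
Fix a large $Y$, and stop $\omega$ when $D$ first exceeds $Ume^{-Y}$. With probability $1-o(1)$ the overshoot of $\log D$ is bounded and, by \eqref{eq:ratio}, the next $O(Y)$ increments of $\log D$ differ by $o(1)$ from independent variables with values $-\log\beta$, $-\log\gamma$, $-\log\beta\gamma$. Their distribution is nonarithmetic. By Blackwell's theorem \cite{Fe}, the expected number of visits of such a renewal process to a distant interval of length $2|I|$ tends to $2|I|$ divided by the mean increment. Taking $Y$ large gives \eqref{eq:renew}.

Now $m/D(V)\ge1/U$, and $M$ is a finite sum of indicator functions of intervals. So \eqref{eq:renew} gives
\[
\limsup_{m\to\infty}\int M(m/D(V))\,d\mu\le CU\int M(s)\,ds .
\]
Together with \eqref{eq:corr}, \eqref{eq:Gamma}, and Lemma \ref{lem:pairs}, this yields
\[
\limsup_{m\to\infty}|\langle g\circ T^m,g\rangle|\le C_0\left(\frac1{B^2}+\frac1U\right)+CU^{1/2}r^2\left(e^{-c\delta_1r}+e^{\delta_1r}\eta(g)\right)^{1/2},
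\]
with constants independent of $g$ and $r$.

Let $g_0$ be real, bounded by $1$, and orthogonal to the eigenfunctions. Choose $B$ and $U$ large, then $r$ large, and finally a cylinder function $g$ with $|g|\le1$ and $\|g-g_0\|_2$ very small. Since $\eta(g)\le\|g-g_0\|_2$, we conclude that $\langle g_0\circ T^m,g_0\rangle\to0$. By Theorem \ref{thm:weak} the eigenfunctions are spanned by at most two bounded real functions. So the functions $g_0$ span a dense subspace of their orthogonal complement, and the first assertion follows by polarization and approximation. The second follows from Theorem \ref{thm:weak} and Lemma \ref{lem:EK}.
\end{proof}

\section{Remarks}

(1) The natural complete statement would be that the standard Delannoy adic is mixing for every $\beta$. We have not proved this. The parameters left out include the symmetric one, $\beta=\sqrt2-1$, and also $\beta=1/2$ and $\beta=1/3$, for which all the numbers $1/w_s$ are integers. Theorem \ref{thm:weak} does cover them, and we have no example of a parameter for which mixing fails.

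(2) Periodicity of the ordering was used only to bound the number of functions $M$ in the proof of Theorem \ref{thm:mix}. We do not know whether the theorem holds for all orderings.

(3) Adic systems on simple diagrams of exact finite rank are never mixing \cite{BKMS}, because a fixed proportion of the space returns exactly after one tower height. In the Delannoy adic each tall tower has small measure, by \eqref{eq:G}, and that obstruction disappears.

(4) A recent preprint \cite{O} states that every invertible mixing transformation is mixing of all orders. We have not used it. Granting it, the mixing systems of Theorem \ref{thm:mix} are mixing of all orders.

\end{document}
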